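\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Cp}{C_{n-1}}
\newcommand{\wk}{\rightsquigarrow}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Convergence in capacity without a minorant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our aim is to remove the common minorant from the convergence theorems for
the complex Monge-Amp\`ere operator, and to find the exact condition that
takes its place. We work on a bounded hyperconvex domain
$\Omega\subset\mathbb C^n$, $n\ge2$.

Xing \cite{X1} proved that $(dd^cu_j)^n$ tends weak* to $(dd^cu)^n$ if the
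$u_j$ are uniformly bounded and tend to $u$ in $C_n$-capacity, or merely in
$\Cp$-capacity. For $C_n$-capacity, Cegrell \cite{C2} replaced the uniform
bound by a minorant $u_0\le u_j$ with $u_0\in\F$. Hiep \cite{H} allowed
$u_0\in\E$ and bounded plurisubharmonic weights. The strongest unweighted
result known to us is Cegrell's \cite{C5}: a minorant in $\E$ and convergence
in $\Cp$-capacity suffice. In the opposite direction, Xing \cite{X1,X2}
showed that convergence in $\Cp$-capacity is necessary in some cases. Related
criteria for convergence in $C_n$-capacity are given in \cite{X2,HTT}.

The results of \cite{C2,H,C5} are dominated convergence theorems, and they do
not cover even a moving pole $\log|z-a_j|$. We prove the corresponding Vitali
theorem, together with its converse.

\begin{theorem}\label{main}
Assume that $u_j\in\E$ tends to $u\in PSH^-$ in $\Cp$-capacity and that, for
every compact $K\subset\Omega$,
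\begin{equation}\tag{T}
\lim_{s\to+\infty}\ \limsup_{j\to+\infty}\int_s^\infty
t^{n-1}\Cp(K\cap\{u_j<-t\})\,dt=0 .
\end{equation}
Then $u\in\E$ and $(dd^cu_j)^n$ tends weak* to $(dd^cu)^n$.
\end{theorem}

Here is the notation; see \cite{C1} for more on the classes. By $PSH^-$ we
mean the plurisubharmonic functions $u\le0$ on $\Omega$ with
$u\not\equiv-\infty$. The class $\E_0$ is formed by the bounded ones that
tend to $0$ at $\partial\Omega$ and have finite total Monge-Amp\`ere mass.
Decreasing limits of sequences in $\E_0$ with bounded total masses form $\F$.
A function of $PSH^-$ is in $\E$ if it agrees near each point with a function
of $\F$. By \cite{C1,B2}, $\E$ is the natural domain of definition of
$(dd^c\,\cdot\,)^n$ in $PSH^-$.

The letters $K,L$ denote compact subsets of $\Omega$, and $\beta=dd^c|z|^2$.
The arrow $\wk$ denotes weak* convergence, which in $PSH^-$ is the same as
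convergence in $L^1_{loc}$. For Borel sets $E\subset\Omega$, Xing's capacity is
$$\Cp(E)=\sup\Big\{\int_E(dd^c\varphi)^{n-1}\wedge\beta\ ;\
\varphi\in PSH^-,\ \varphi\ge-1\Big\}.$$
The Bedford-Taylor capacity $C_n$ is defined in the same way with
$(dd^c\varphi)^n$, and it dominates a constant multiple of $\Cp$. Convergence
in $\Cp$-capacity means that $\Cp(K\cap\{|u_j-u|>t\})\to0$ for all $K$ and all
$t>0$. For a Borel function $f$, defined outside a pluripolar set, we put
$$\|f\|_K=\Big(\int_0^\infty nt^{n-1}\Cp(K\cap\{|f|>t\})\,dt\Big)^{1/n}.$$

We write $v\succeq u$, and say that $v$ is above $u$ at the boundary, if there
are $\psi_k\in PSH^-$ increasing a.e.\ to $0$ and compact sets $L_k$ such that
$v\ge u+\psi_k$ on $\Omega\setminus L_k$. This holds if
$\liminf_{z\to\partial\Omega}(v-u)\ge0$. It also holds for every $u\in PSH^-$
if $v$ belongs to the class $\mathcal N$ of \cite{C4}, in particular if
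$v\in\F$.

\begin{theorem}\label{conv}
Let $u_j,u\in\E$ and $u_j\wk u$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\|u_j-u\|_K\to0$ for every $K$.
\item[(ii)] $u_j\to u$ in $\Cp$-capacity, and {\rm(T)} holds for every $K$.
\item[(iii)] $(dd^cv_j)^n\wk(dd^cu)^n$ whenever $u_j\le v_j\in\E$ and
$v_j\wk u$.
\end{enumerate}
They imply
\begin{enumerate}
\item[(iv)] $(dd^cu_j)^n\wk(dd^cu)^n$.
\end{enumerate}
If $u_j\in\F$ and $\sup_j\int_\Omega(dd^cu_j)^n<+\infty$, then all four
conditions are equivalent. More generally, they are equivalent if
\begin{enumerate}
\item[(B1)] $u_j\succeq u$ for every $j$, and
\item[(B2)] $\inf_L\limsup_j\int_{\Omega\setminus L}(-h)(dd^cu_j)^n=0$ for
some $h\in\E_0\cap C(\bar\Omega)$ with $h<0$ in $\Omega$.
\end{enumerate}
\end{theorem}

So for sequences of bounded mass in $\F$, which include those of \cite{C2},
the hypotheses of Theorem \ref{main} are necessary and sufficient. Mass on
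pluripolar sets is allowed. For general sequences in $\E$, the implication
(iii)$\Rightarrow$(ii) shows that these hypotheses are the weakest ones that
give (iv) and are inherited by larger sequences with the same limit. Example
\ref{ex2} shows that neither (B1) nor (B2) can be omitted.

Both theorems rest on a description of $\E$ as the plurisubharmonic part of a
function space on which the operator is locally Lipschitz.

\begin{theorem}\label{lip}
A function $u\in PSH^-$ belongs to $\E$ if and only if $\|u\|_K<+\infty$ for
every $K$. If $K\subset\operatorname{int}L$, there is a constant $A$ such that
\begin{equation}\label{eqlip}
\Big|\int\chi\big((dd^cu)^n-(dd^cv)^n\big)\Big|\le
A\|\chi\|_{C^2}\|u-v\|_K\big(\|u\|_L+\|v\|_L\big)^{n-1}
\end{equation}
for all $u,v\in\E$ and all smooth $\chi$ supported in $K$.
\end{theorem}

In particular a minorant in $\E$ implies (T), so Theorem \ref{main} contains
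the theorems of \cite{C2} and \cite{C5} quoted above. The weighted conclusion
of \cite{H} does not extend to this generality (Example \ref{ex1}).

For $n=2$, B\l ocki \cite{B1} proved that $\E=PSH^-\cap W^{1,2}_{loc}$, with
continuity of the operator in the Sobolev norm. For general $n$ he
characterized $\E$ by $n-1$ energy conditions on smooth approximants
\cite{B2}. Decay of the $C_n$-capacity of sublevel sets was used in
\cite{CKZ,BGZ} to describe energy classes. The finiteness of $\|u\|_K$ with
$C_n$ in place of $\Cp$ is known to be sufficient for $u\in\E$, see \cite{Be},
but it fails for $\log|z|$.

As an application we find the sharp Sobolev exponent in higher dimensions.

\begin{corollary}\label{sob}
Let $p>2n-2$. Then $PSH^-\cap W^{1,p}_{loc}\subset\E$. If $u_j\wk u$ in $PSH^-$
and $(u_j)$ is bounded in $W^{1,p}_{loc}$, then $(dd^cu_j)^n\wk(dd^cu)^n$. For
$n\ge3$ and $p=2n-2$ the inclusion fails in the unit ball.
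\end{corollary}

\section{Proofs}

We use the Bedford-Taylor theory of locally bounded functions freely
\cite{BT,D,GZ}, along with the following facts from \cite{C1,B2}.

\begin{itemize}
\item Every $u\in PSH^-$ is the limit of a decreasing sequence in
$\E_0\cap C(\bar\Omega)$.
\item Each of $\E_0,\F,\E$ contains, with $u$, all $v\in PSH^-$ with $v\ge u$.
A function of $\E$ agrees near any given compact set with a function of $\F$,
and functions of $\F$ have finite total mass.
\item On $\E$ the Monge-Amp\`ere operator is local, and it is continuous along
monotone sequences (for increasing sequences see also \cite{C5}). If $u\in\E$
and $u_\varepsilon$ are the standard regularizations, then
$(dd^cu_\varepsilon)^n\wk(dd^cu)^n$ on every relatively compact open subset.
\end{itemize}

Fix $R$ with $\Omega\subset\subset\{|z|<R\}$. The letter $A$ denotes constants
that do not depend on the functions being estimated. The capacity $\Cp$ is
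subadditive, finite on compact sets and zero on pluripolar sets. Hence
\begin{equation}\label{tri}
\|f_1+\dots+f_m\|_K\le m(\|f_1\|_K+\dots+\|f_m\|_K).
\end{equation}
Fatou's lemma, applied first to each measure $(dd^c\varphi)^{n-1}\wedge\beta$
and then in $t$, gives
\begin{equation}\label{fatou}
\|f\|_K\le\liminf_k\|f_k\|_K\quad\text{if $f_k\to f$ outside a pluripolar set.}
\end{equation}
Replacing $\{|f|>t\}$ by $\{|f|\ge t\}$ does not change $\|f\|_K$. Finally, if
$\varphi\in PSH^-$ and $\varphi\ge-1$, then
$\frac12(\varphi+R^{-2}|z|^2-1)$ competes in the definition of $\Cp$, so
\begin{equation}\label{lower}
\int_E(dd^c\varphi)^p\wedge\beta^{n-p}\le A\,\Cp(E),\qquad 0\le p\le n-1 .
\end{equation}

The first lemma is a capacitary form of the inequalities of Xing \cite{X1}.
The idea of testing against a single strictly plurisubharmonic function is
also found in \cite{C3}.

\begin{lemma}\label{L1}
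Suppose $v,w\in\E$, $v\le w$ and $v\succeq w$. Let $\rho\in PSH^-\cap C(\Omega)$
satisfy $dd^c\rho\ge\beta$ near $K$. Then
$$\frac1{n2^n}\|w-v\|_K^n+\int_\Omega(-\rho)(dd^cw)^n\le
\int_\Omega(-\rho)(dd^cv)^n .$$
\end{lemma}

\begin{proof}
Assume first that $v=w$ outside a compact set $L\supset K$. Choose
$\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $L$, and an
open set $D$ with $\supp\chi\subset D\subset\subset\Omega$. For small
$\varepsilon$, the regularizations $v_\varepsilon\le w_\varepsilon$ are smooth
and plurisubharmonic near $\bar D$. The function
$f=w_\varepsilon-v_\varepsilon$ has compact support in the interior of
$\{\chi=1\}$.

Let $t>0$, $\varphi\in PSH^-$, $\varphi\ge-1$, and put
$U=\{v_\varepsilon<w_\varepsilon-t+t\varphi\}$. Then
$\{f>2t\}\subset U\subset\{f>t\}\subset\subset D$. The comparison principle,
with the fixed factor $dd^c\rho$, gives
\begin{align*}
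t^{n-1}\int_{K\cap\{f>2t\}}(dd^c\varphi)^{n-1}\wedge\beta
&\le\int_U\big(dd^c(w_\varepsilon+t\varphi)\big)^{n-1}\wedge dd^c\rho\\
&\le\int_{\{f>t\}}(dd^cv_\varepsilon)^{n-1}\wedge dd^c\rho .
\end{align*}
Take the supremum over $\varphi$ and integrate in $t$. With
$S=\sum_{i=0}^{n-1}(dd^cv_\varepsilon)^i\wedge(dd^cw_\varepsilon)^{n-1-i}$ we
obtain
\begin{align*}
\frac1{n2^n}\|f\|_K^n&\le\int f\,(dd^cv_\varepsilon)^{n-1}\wedge dd^c\rho
\le\int f\,S\wedge dd^c\rho\\
&=\int\rho\,dd^cf\wedge S
=\int\chi(-\rho)\big((dd^cv_\varepsilon)^n-(dd^cw_\varepsilon)^n\big).
\end{align*}
Let $\varepsilon\to0$ and use \eqref{fatou}. Since $(dd^cv)^n=(dd^cw)^n$ outside
$L$, the lemma follows in this case.

In general, take $\psi_k$ from the definition of $v\succeq w$ and put
$w_k=\max(v,w+\psi_k)\in\E$. Then $w_k=v$ outside a compact set, so the
inequality holds for the pair $v,w_k$. Moreover $w_k$ increases to $w$ outside
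a pluripolar set. Hence $(dd^cw_k)^n\wk(dd^cw)^n$, and
$\int(-\rho)(dd^cw)^n\le\liminf_k\int(-\rho)(dd^cw_k)^n$. We conclude by
\eqref{fatou}.
\end{proof}

\begin{lemma}\label{L2}
Let $u\in\E$. For every $K$:
\begin{enumerate}
\item[(a)] $\|u\|_K<+\infty$;
\item[(b)] if $u^k\in PSH^-$ decreases to $u$, then $\|u^k-u\|_K\to0$;
\item[(c)] if $w_j\in PSH^-$ and $w_j\wk u$, then $\|(w_j-u)^+\|_K\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may assume $u\in\F$. Lemma \ref{L1} with $v=u$, $w=0$ and
$\rho=|z|^2-R^2$ gives
\begin{equation}\label{massbd}
\|u\|_K^n\le n2^nR^2\int_\Omega(dd^cu)^n,\qquad u\in\F .
\end{equation}

Decreasing sequences converge in $C_n$-capacity, hence in $\Cp$-capacity. As
$0\le u^k-u\le-u$, (b) follows from (a) by dominated convergence in $t$.

For (c), take continuous $u^k\in PSH^-$ decreasing to $u$. For fixed $k$,
Hartogs' lemma gives $(w_j-u)^+\le u^k-u+1/k$ on $K$ when $j$ is large. Now
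apply (b) and \eqref{tri}.
\end{proof}

The next lemma is a H\"older inequality. The integrals $e_p$ in its proof are
of the kind considered by B\l ocki \cite{B2}.

\begin{lemma}\label{L3}
If $K\subset\operatorname{int}L$, there is a constant $A$ such that
$$\int_K|f|\,(dd^cw)^{n-1}\wedge\beta\le A\|f\|_K\|w\|_L^{n-1}$$
for all $f\in C(\Omega)$ and all $w\in PSH^-\cap C(\Omega)$.
\end{lemma}

\begin{proof}
For $0\le p\le n-1$ put
$e_p(K)=\int_K(-w)^{n-p}(dd^cw)^p\wedge\beta^{n-p}$. We claim that
\begin{equation}\label{energy}
e_p(K)\le A\|w\|_L^n\quad\text{whenever }K\subset\operatorname{int}L.
\end{equation}
For $p=0$ this follows from \eqref{lower}. Let $p\ge1$ and assume the claim for
$p-1$. Choose a compact $K'\subset\operatorname{int}L$ and a smooth $\chi$
supported in $K'$, with $0\le\chi\le1$ and $\chi=1$ on $K$.

For $s>0$ put $w_s=\max(w,-s)$. The function $w-w_s$ vanishes outside the open
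set $\{w<-s\}$, and on this set $w_s$ is constant. Therefore
\begin{align*}
(dd^cw)^p-(dd^cw_s)^p
&=dd^c\Big((w-w_s)\sum_{i=0}^{p-1}(dd^cw)^i\wedge(dd^cw_s)^{p-1-i}\Big)\\
&=dd^c\big((w-w_s)(dd^cw)^{p-1}\big).
\end{align*}
The left hand side vanishes on the open set $\{w>-s\}$. Testing against
$\chi\beta^{n-p}$ and applying \eqref{lower} to $w_s/s$, we get
\begin{align*}
&\int_{\{w\le-s\}}\chi(dd^cw)^p\wedge\beta^{n-p}\\
&\quad=\int_{\{w\le-s\}}\chi(dd^cw_s)^p\wedge\beta^{n-p}
+\int(w-w_s)\,dd^c\chi\wedge(dd^cw)^{p-1}\wedge\beta^{n-p}\\
&\quad\le As^p\Cp(L\cap\{w\le-s\})
+A\int_{K'}(-w-s)^+(dd^cw)^{p-1}\wedge\beta^{n-p+1}.
\end{align*}
Multiply by $(n-p)s^{n-p-1}$ and integrate over $s>0$. This gives
$e_p(K)\le A\|w\|_L^n+Ae_{p-1}(K')$, and \eqref{energy} follows.

Now let $\mu=(dd^cw)^{n-1}\wedge\beta$. On $\{w>-s\}$ we have
$\mu=(dd^cw_s)^{n-1}\wedge\beta$. Taking $s=\lambda t$ with $\lambda,t>0$, we
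find
$$\mu(K\cap\{|f|>t\})\le(\lambda t)^{n-1}\Cp(K\cap\{|f|>t\})
+\mu(K\cap\{w\le-\lambda t\}).$$
Integration in $t$ and \eqref{energy} with $p=n-1$ yield
$$\int_K|f|\,d\mu\le\lambda^{n-1}\|f\|_K^n+A\lambda^{-1}\|w\|_L^n .$$
Choose $\lambda=\|w\|_L/\|f\|_K$. If one of these two quantities vanishes, let
$\lambda$ tend to $0$ or to $+\infty$ instead.
\end{proof}

We also need a standard envelope construction.

\begin{lemma}\label{L4}
Let $a\le b$ belong to $\E_0\cap C(\bar\Omega)$, and let
$\chi\in C_0^\infty(\Omega)$, $0\le\chi\le1$. Put $g=\chi a+(1-\chi)b$ and
$v=\sup\{\varphi\in PSH^-;\ \varphi\le g\}$. Then $v\in\E_0$, $a\le v\le b$,
$v=a$ on $\{\chi=1\}$, and
$$(dd^cv)^n\le(dd^cb)^n\quad\text{on }\Omega\setminus\supp\chi.$$
\end{lemma}

\begin{proof}
Since $g$ is continuous, $v=v^*$ is plurisubharmonic. The inequalities
$a\le v\le g\le b$ give the first three assertions. By balayage, $(dd^cv)^n$
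vanishes on the open set $\{v<g\}$. Outside $\supp\chi$ it is therefore carried
by $\{v=b\}$. By Demailly's inequality for the maximum,
$$1_{\{v\ge b\}}(dd^cv)^n\le(dd^c\max(v,b))^n=(dd^cb)^n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
We begin with \eqref{eqlip}. For continuous $u,v$,
$$\int\chi\big((dd^cu)^n-(dd^cv)^n\big)=
\int(u-v)\,dd^c\chi\wedge\sum_{i=0}^{n-1}(dd^cu)^i\wedge(dd^cv)^{n-1-i}.$$
The modulus of the right hand side is at most
$$A\|\chi\|_{C^2}\int_K|u-v|\,(dd^c(u+v))^{n-1}\wedge\beta,$$
so \eqref{eqlip} follows from Lemma \ref{L3} and \eqref{tri}.

For general $u,v\in\E$, take $u^k,v^k\in\E_0\cap C(\bar\Omega)$ decreasing to
$u,v$. Then $\|u^k\|_L\le\|u\|_L$ and $\|v^k\|_L\le\|v\|_L$. By Lemma
\ref{L2}(b) and \eqref{tri}, $\limsup_k\|u^k-v^k\|_K\le3\|u-v\|_K$. Letting
$k\to+\infty$ proves \eqref{eqlip}.

By Lemma \ref{L2}(a), it remains to show that $u\in PSH^-$ is in $\E$ if
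$\|u\|_L<+\infty$ for all $L$. Take $u^k\in\E_0\cap C(\bar\Omega)$ decreasing to
$u$, and a cut-off function $\chi$ equal to $1$ near a given point. Let $h_k$
be the function of Lemma \ref{L4} for $a=u^k$, $b=0$. The $h_k\in\E_0$ decrease,
$h_k\ge u$, and $(dd^ch_k)^n$ is supported in $\supp\chi$. Apply \eqref{eqlip}
to $h_k$ and $0$, with a test function equal to $1$ on $\supp\chi$. For a
suitable $L$ independent of $k$,
$$\int_\Omega(dd^ch_k)^n\le A\|h_k\|_L^n\le A\|u\|_L^n.$$
Thus $\lim h_k\in\F$, and this function equals $u$ near the given point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (T), $\limsup_j\|u_j\|_K<+\infty$. Convergence in capacity gives
$$\Cp(K\cap\{u<-2t\})\le\liminf_j\Cp(K\cap\{u_j<-t\}),\qquad t>0.$$
Hence $\|u\|_K\le2\liminf_j\|u_j\|_K<+\infty$ by Fatou's lemma, and $u\in\E$ by
Theorem \ref{lip}.

Since $u_j,u\le0$, we have $\{|u_j-u|>t\}\subset\{u_j<-t\}\cup\{u<-t\}$. For
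$s>0$ it follows that
\begin{align*}
\|u_j-u\|_K^n\le{}&\int_0^snt^{n-1}\Cp(K\cap\{|u_j-u|>t\})\,dt\\
&+\int_s^\infty nt^{n-1}\big(\Cp(K\cap\{u_j<-t\})+\Cp(K\cap\{u<-t\})\big)dt .
\end{align*}
The first integral tends to $0$ as $j\to+\infty$, by bounded convergence.
Letting $j\to+\infty$ and then $s\to+\infty$, we get $\|u_j-u\|_K\to0$ for every
$K$. Now \eqref{eqlip} gives $(dd^cu_j)^n\wk(dd^cu)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
By \eqref{tri}, Lemma \ref{L2}(a) and \eqref{eqlip}, condition (i) implies (iv)
for any sequence in $\E$. We use this repeatedly.

(i)$\Leftrightarrow$(ii). We have just seen that (ii) implies (i). Conversely,
$t^n\Cp(K\cap\{|u_j-u|>t\})\le\|u_j-u\|_K^n$, so (i) gives convergence in
capacity. It also gives (T), because $\|u\|_K<+\infty$ and
$$\{u_j<-t\}\subset\{|u_j-u|>t/2\}\cup\{u<-t/2\}.$$

(i)$\Rightarrow$(iii). If $u_j\le v_j\wk u$, then
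$|v_j-u|\le(v_j-u)^++|u_j-u|$. By Lemma \ref{L2}(c), $(v_j)$ satisfies (i),
hence (iv).

(iii)$\Rightarrow$(i). Fix $K$, and let $(K_j)$ be a compact exhaustion of
$\Omega$. By Lemma \ref{L2}(b) there are $a_j\in\E_0\cap C(\bar\Omega)$ with
$a_j\ge u_j$ and $\|a_j-u_j\|_{K_j}\le1/j$. By \eqref{lower} with $p=0$,
$a_j\wk u$. Take $u^j\in\E_0\cap C(\bar\Omega)$ decreasing to $u$ and put
$b_j=\max(a_j,u^j)$. Then $u\le b_j\wk u$. By Lemma \ref{L2}(c), $(b_j)$
satisfies (i), and so $(dd^cb_j)^n\wk(dd^cu)^n$.

Fix a cut-off function $\chi$ equal to $1$ on $K$, and let $v_j$ be the function
of Lemma \ref{L4} for $a_j,b_j,\chi$. Then $u_j\le a_j\le v_j\le b_j$. Thus
$v_j\wk u$, and (iii) gives $(dd^cv_j)^n\wk(dd^cu)^n$. Let $\rho=|z|^2-R^2$, and
let $\eta\in C_0^\infty(\Omega)$ satisfy $0\le\eta\le1$ and $\eta=1$ on
$\supp\chi$. The functions $v_j,b_j$ are in $\E_0$, so Lemmas \ref{L1} and
\ref{L4} give
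\begin{align*}
\frac1{n2^n}\|b_j-v_j\|_K^n
&\le\int(-\rho)\big((dd^cv_j)^n-(dd^cb_j)^n\big)\\
&\le\int\eta(-\rho)\big((dd^cv_j)^n-(dd^cb_j)^n\big)\longrightarrow0 .
\end{align*}
On $K$ we have $v_j=a_j$, that is, $u_j-u=(u_j-a_j)+(v_j-b_j)+(b_j-u)$. Now (i)
follows from \eqref{tri}.

(iv)$\Rightarrow$(i) under (B1) and (B2). Put $m_j=\max(u_j,u)$. Then
$u\le m_j\wk u$, so $(m_j)$ satisfies (i) by Lemma \ref{L2}(c), and
$(dd^cm_j)^n\wk(dd^cu)^n$. By (B1), $u_j\succeq m_j$.

Fix $K$ and put $\rho=\max(|z|^2-R^2,Mh)$, with $M$ so large that
$\rho=|z|^2-R^2$ near $K$. Given $L$, choose $\eta\in C_0^\infty(\Omega)$ with
$0\le\eta\le1$ and $\eta=1$ on $L$. Since $-\rho\le-Mh$, Lemma \ref{L1} gives
\begin{align*}
\frac1{n2^n}\|m_j-u_j\|_K^n\le{}&
\int\eta(-\rho)\big((dd^cu_j)^n-(dd^cm_j)^n\big)\\
&+M\int_{\Omega\setminus L}(-h)(dd^cu_j)^n .
\end{align*}
The first term on the right tends to $0$ by (iv). As $L$ is arbitrary, (B2)
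shows that $\|m_j-u_j\|_K\to0$, and (i) follows from \eqref{tri}.

Finally, (B1) holds if $u_j\in\F$, and (B2) holds for every $h$ if the total
masses are bounded.
\end{proof}

For the corollary and the examples we need an upper bound for $\Cp$. Let
$\sigma$ denote area measure in $\mathbb C$.

\begin{lemma}\label{L5}
For every $K$ there is a constant $A$ such that, for all Borel sets
$G_1,\dots,G_n\subset\mathbb C$,
$$\Cp\big(K\cap(G_1\times\dots\times G_n)\big)\le A\sum_{k=1}^n\sigma(G_k).$$
\end{lemma}

\begin{proof}
We may assume that the $G_k$ are open. Let $\eta\in C_0^\infty(G_k)$ with
$0\le\eta\le1$. The form $\Theta=\eta(z_k)\,dd^c|z_k|^2$ is positive and closed.
Fix $L$ with $K\subset\operatorname{int}L$. For $\varphi\in PSH^-$ with
$\varphi\ge-1$, the Chern-Levine-Nirenberg inequality gives
$$\int_K(dd^c\varphi)^{n-1}\wedge\Theta\le A\int_L\beta^{n-1}\wedge\Theta
\le A\sigma(G_k).$$
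Let $\eta$ increase to $1_{G_k}$ and sum over $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sob}]
It is enough to consider closed polydiscs $K\subset\Omega$. For $f$ smooth near
$K$, let $F_k(\zeta)$ be the maximum of $|f|$ on the slice
$K_{k,\zeta}=K\cap\{z_k=\zeta\}$. By Lemma \ref{L5},
$\|f\|_K^n\le A\sum_k\int F_k^n\,d\sigma$. The slices have real dimension
$2n-2<p$. With $\theta=(2n-2)/p<1$, the Gagliardo-Nirenberg inequality gives
$$F_k(\zeta)\le A\|f\|_{W^{1,p}(K_{k,\zeta})}^\theta
\|f\|_{L^p(K_{k,\zeta})}^{1-\theta}.$$
Since $p\ge n$, H\"older's inequality in $\zeta$ yields
$$\|f\|_K\le A\|f\|_{W^{1,p}(K)}^\theta\|f\|_{L^p(K)}^{1-\theta}.$$
By regularization and \eqref{fatou}, this remains true for differences of
functions in $PSH^-\cap W^{1,p}_{loc}$. The inclusion now follows from Theorem
\ref{lip}. If $u_j\wk u$ and $(u_j)$ is bounded in $W^{1,p}_{loc}$, then
$u\in W^{1,p}_{loc}$ and $u_j\to u$ in $L^p_{loc}$. So condition (i) of Theorem
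\ref{conv} holds.

Now let $n\ge3$, let $\Omega$ be the unit ball and write
$z'=(z_1,\dots,z_{n-1})$. Put
$$u=-(-\log|z'|)^{1-1/n}\in PSH^-.$$
In polar coordinates, with $s=-\log|z'|$, local integrability of
$|\nabla u|^{2n-2}$ amounts to $\int_1^\infty s^{-(2n-2)/n}ds<+\infty$. This
holds because $n\ge3$.

Let $K=\{|z|\le1/2\}$ and $\varphi=\max(s^{-1}\log|z'|,-1)$ with $s$ large. The
measure $(dd^c\varphi)^{n-1}\wedge\beta$ is carried by $\{|z'|=e^{-s}\}$ and has
mass at least $cs^{1-n}$ on $K$, with $c>0$ fixed. Taking $t=s^{1-1/n}$, we get
$\Cp(K\cap\{u\le-t\})\ge ct^{-n}$ for large $t$. Hence $\|u\|_K=+\infty$ and
$u\notin\E$.
\end{proof}

We end with two examples.

\begin{example}\label{ex1}
Fix $N$ and $M$, and suppose that $u_j\in PSH^-$ satisfies
$$u_j\ge\sum_{i=1}^N\log|z-a_{ij}|-M$$
for some points $a_{ij}$, which may move arbitrarily. Then $\{u_j<-t\}$ is
covered by $N$ balls of radius $e^{(M-t)/N}$. By Lemma \ref{L5},
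$\Cp(K\cap\{u_j<-t\})\le Ae^{-2t/N}$ uniformly in $j$. So $u_j\in\E$ and (T)
holds, and convergence in $\Cp$-capacity implies convergence of the
Monge-Amp\`ere measures.

Such sequences need not have a minorant in $\E$, even along a subsequence. Take
$u_j=\log(|z-a_j|/2R)$ with distinct points $a_j\to a$ in $\Omega$, $a_j\ne a$.
A minorant $u_0\in\E$ would have Lelong number at least $1$ at infinitely many
$a_j$. By \cite{C1}, $(dd^cu_0)^n$ would then have infinite mass near $a$.

For this sequence $\varphi(dd^cu_j)^n$ need not tend to $\varphi(dd^cu)^n$ for
bounded plurisubharmonic $\varphi$. Indeed, $\varphi=\prod_j|z-a_j|^{c_j}$
satisfies $\varphi(a_j)=0<\varphi(a)$ if the $c_j>0$ tend to $0$ fast enough.
\end{example}

\begin{example}\label{ex2}
In the unit polydisc put
$$w_{j,\lambda}=\max\big(j^{1-n}\log|z_1|,\ \lambda\log|z_2|,\dots,\
\lambda\log|z_n|,\ -j\big),\qquad0<\lambda\le+\infty,$$
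where the terms containing $\lambda$ are omitted if $\lambda=+\infty$. Since
$j^{1-n}\log|z_1|\le w_{j,\lambda}\le0$, these functions tend to $0$ in
$C_n$-capacity and in $L^1_{loc}$, for any choice $\lambda=\lambda_j$. For
finite $\lambda$ they belong to $\E_0$, and $(dd^cw_{j,\lambda})^n$ is the
uniform measure on the torus
$$|z_1|=e^{-j^n},\qquad|z_2|=\dots=|z_n|=e^{-j/\lambda},$$
with total mass $\gamma_n(\lambda/j)^{n-1}$, where $\gamma_n>0$ depends only on
$n$.

For $\lambda=j$ the measures have constant mass and tend to a nonzero measure.
In view of \eqref{massbd}, condition (T) in Theorem \ref{main} cannot be
weakened to $\sup_j\|u_j\|_K<+\infty$.

For $\lambda=j^2$ the tori leave every compact set, and for $\lambda=+\infty$
the measures vanish. In both cases (iv) holds with $u=0$, while (iii) fails
because $w_{j,\lambda}\le w_{j,j}$. The first sequence satisfies (B1) and the
second satisfies (B2). Hence neither condition can be omitted from Theorem
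\ref{conv}.
\end{example}

\end{document}
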